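# All Feller extensions at infinity of time-changed Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lévy process run at a position-dependent speed $R$ may reach infinity, or come back from it, in finite time. Baguley, Döring and Shi studied this boundary on the line and described the recurrent extensions that satisfy a generalised scaling property. We drop the scaling property and determine all Feller extensions, both on $(-\infty,\infty]$ and on the one-point compactification of $\mathbb R^d$. Two explicit families of Lévy processes never admit an extension. For all others, existence is equivalent to one uniform condition on a Green potential of $1/R$. The extension is then either unique, or the extensions are parametrised by a sojourn coefficient, a jumping-in measure and a measure on the solutions of Cramér's equation. We also show that the earlier integral tests are sufficient for every $R$ exactly when the Lévy process has a bounded resolvent density.

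## 1. Introduction

Feller's theory of one-dimensional diffusions [11] answers two questions about a boundary point. Integral tests decide whether the point can be reached or left. A list of boundary conditions then describes every way of continuing the process from it, by sojourn, reflection or jumps into the interior [17]. For processes with jumps, answers are known only for particular classes.

For positive self-similar Markov processes, entrance from zero is treated in [4], and the self-similar recurrent extensions were found by Rivero [25] and Fitzsimmons [12]. Entrance at infinity has been studied for stable SDEs [9] and for time-changed spectrally positive Lévy processes [14]. Feller extensions of branching processes with interaction are constructed in [15].

The closest work is that of Baguley, Döring and Shi [1], who allow a general real Lévy process and a general continuous speed $R$. Their Theorem 2.4 is an integral test for entrance at $+\infty$. Their Theorem 2.10 is a test for the existence of a recurrent extension with an extra property, called $R$-scaling invariance. That property requires an exponential moment and selects at most a one-parameter family. It leaves open when a recurrent extension exists at all, and what the other extensions are.

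This article answers both of Feller's questions for time-changed Lévy processes, without scaling or moment assumptions and in every dimension. It also corrects the sufficiency parts of the two theorems of [1], which fail for some continuous $R$ whenever the Lévy process has no bounded resolvent density. As in [1], the speed is continuous, the Lévy process is non-lattice, and extensions are required to be Feller. Extensions without the Feller property are not considered.

### 1.1 Organisation of the paper

Section 2 contains the results and examples. Section 3 develops the resolvent of the time-changed process and compares our condition with integral tests. Section 4 treats the cases with a unique extension and proves necessity in the existence theorem. Section 5 classifies the recurrent extensions.

## 2. Main results

Let $\xi$ be a Lévy process on $\mathbb R^d$, with law $\mathrm P_x$ when started at $x$. We assume that it is non-lattice, meaning that no proper closed subgroup of $\mathbb R^d$ carries its increments. It may be killed at rate $q\ge0$, and is then sent to an extra point $\infty$. Let $R:\mathbb R^d\to(0,\infty)$ be continuous, put $f=1/R$ and $f(\infty)=0$, and define
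$$A_t=\int_0^tf(\xi_s)\,ds,\qquad \zeta=A_\infty,\qquad X_t=\xi_{A^{-1}(t)}\quad(t<\zeta).$$
We give $E=\mathbb R^d\cup\{\infty\}$ one of two topologies.

* **(L)** $d=1$, $E=(-\infty,\infty]$ and $B_r=(-\infty,r]$. Here we assume that $R$ is bounded on $(-\infty,0]$ and that $qR(x)\to0$ as $x\to-\infty$. For $q=0$ this is the setting of [1].
* **(C)** $E$ is the one-point compactification of $\mathbb R^d$ and $B_r=\{|x|\le r\}$.

Write $V_r=\mathbb R^d\setminus B_r$ and $T_r=\inf\{t\ge0:\xi_t\in B_r\}$. Limits $x\to\infty$ are taken in $E$.

**Definition 2.1.** An *extension* of $X$ is a conservative Feller process $(\overline X,\overline{\mathbb P}_x)$ on $E$ for which $\infty$ is not a trap and which, started at $x\in\mathbb R^d$, has the law of $X$ until $\sigma=\inf\{t>0:\overline X_t=\infty\}$. It is *recurrent* if $\sigma<\infty$ almost surely from every point of $E$. The point $\infty$ is an *entrance boundary* if $\sigma=\infty$ almost surely from every point of $E$.

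### 2.1 Existence of an extension

For $d=1$ and $q=0$ we use the following condition from [1].

**(H1)** $\xi$ does not drift to $+\infty$, and its descending ladder height process has finite mean.

It holds if $\xi_1$ has a finite negative mean, or is centred with finite variance [4, 8]. Every $\xi$ belongs to exactly one of four types.

| Type | In (L) | In (C) |
|---|---|---|
| *escaping* | $q>0$, or $\xi$ drifts to $+\infty$ | $q>0$, or $\xi$ is transient and not crossing |
| *returning* | $q=0$ and (H1) holds | $\xi$ is recurrent and not exceptional |
| *crossing* | does not occur | $d=1$, $q=0$, finite non-zero mean |
| *exceptional* | all other cases | $d=1$, $q=0$, centred with finite variance |

The condition on $R$ is the same for all types:
$$M(r):=\sup_{x\in\mathbb R^d}\mathrm E_x\int_0^{T_r}\frac{dt}{R(\xi_t)}\longrightarrow0\qquad\text{as }r\to\infty.\tag{K}$$
It says that $X$ either enters $B_r$ or explodes within a uniformly small mean time.

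**Theorem 2.2 (Existence).** *$X$ has an extension if and only if $\xi$ is not exceptional and (K) holds. In that case:*

1. *if $\xi$ is returning, the extension is unique and $\infty$ is an entrance boundary;*
2. *if $\xi$ is crossing, the extension is unique and recurrent;*
3. *if $\xi$ is escaping, there are infinitely many extensions, and all are recurrent.*

We now compare (K) with integral tests. Let $U^1$ be the $1$-potential measure of $\xi$, and for $d=1$ let $v_+$ be the renewal function of its ascending ladder height process.

**Proposition 2.3 (Integral tests).**

1. *Consider (L) with $q=0$. Put $w=v_+$ if (H1) holds, and $w=1$ if $\xi$ drifts to $+\infty$. If $U^1$ has a bounded density, or $R$ is eventually non-decreasing, then $\int^\infty w/R<\infty$ implies (K). Under (H1), condition (K) always implies $\int^\infty v_+/R<\infty$.*
2. *Suppose that $U^1$ has no bounded density. In both (L) and (C), for every continuous $W>0$ there is a smooth $R$ with $\int_{V_1}W/R<\infty$ for which (K) fails, so that $X$ has no extension.*

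Hence the tests in [1, Theorems 2.4 and 2.10] guarantee an extension for every $R$ precisely when $U^1$ has a bounded density. For a simple counterexample, let $\xi$ be compound Poisson with rate one. Let $R=1$ at the positive integers, and let $R$ be very large outside tiny intervals around them. Started at an integer, $X$ waits for a standard exponential time, so $M(r)\ge1$ for all $r$. The steps of [1] that need (K) are the proof of Proposition 4.4, where a supremum over starting points is identified with an average, and the proof of Lemma 5.8, where the potential measure is bounded by Lebesgue measure.

### 2.2 The recurrent extensions

Let $\xi$ be escaping and put $\varphi(\theta)=\mathrm E_0[e^{-\theta\cdot\xi_1};\,\xi_1\ne\infty]$. The *Cramér set* is
$$\Theta=\{\theta>0:\varphi(\theta)=1\}\ \text{ in (L)},\qquad \Theta=\{\theta\in\mathbb R^d:\varphi(\theta)=1\}\ \text{ in (C)}.$$
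In (L) it has at most one point, by convexity.

**Definition 2.4.** Let $p\ge0$, let $\nu$ be a measure on $\Theta$ and let $\mu$ be a measure on $\mathbb R^d$. The triple $(p,\nu,\mu)$ is *admissible* if
$$\int_\Theta\nu(d\theta)\int_{V_1}\frac{e^{\theta\cdot y}}{R(y)}\,dy<\infty,\tag{A1}$$
$$\int\mu(dx)\Big(\mathrm P_x(T_1<\infty)+\mathrm E_x\int_0^\infty\frac{\mathbf 1_{V_1}(\xi_t)}{R(\xi_t)}\,dt\Big)<\infty,\tag{A2}$$
$$\nu\ne0,\quad\text{or}\quad\mu(\mathbb R^d)=\infty,\quad\text{or}\quad p\,\mu(\mathbb R^d)>0.\tag{A3}$$

For $\lambda>0$ set
$$G_\lambda g(x)=\mathrm E_x\int_0^\zeta e^{-\lambda t}g(X_t)\,dt,\qquad u_\lambda(x)=\mathrm E_x[e^{-\lambda\zeta}],\qquad u_\lambda(\infty)=1.$$
When $\varphi(\theta)=1$, let $\widehat{\mathrm P}^\theta_y$ be the Esscher transform of the dual process $-\xi$ started at $y$. Its density up to time $t$, with respect to the dual law, is $e^{\theta\cdot(\xi_t-y)}\mathbf 1_{\{\xi_t\ne\infty\}}$. This is an unkilled Lévy process. We write $\widehat G^\theta_\lambda$ and $\widehat u^\theta_\lambda$ for the corresponding quantities, with the same $R$.

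**Theorem 2.5 (Classification).** *Let $\xi$ be escaping and assume (K). The extensions of $X$ are in bijection with the admissible triples, taken up to a common positive factor. The extension attached to $(p,\nu,\mu)$ has resolvent*
$$\overline G_\lambda g(x)=G_\lambda g(x)+u_\lambda(x)\,\overline G_\lambda g(\infty),\qquad x\in\mathbb R^d,\tag{2.1}$$
$$\overline G_\lambda g(\infty)=\frac{p\,g(\infty)+n_\lambda(g)}{\lambda\,(p+n_\lambda(1))},\tag{2.2}$$
*where*
$$n_\lambda(g)=\int\mu(dx)\,G_\lambda g(x)+\int_\Theta\nu(d\theta)\int_{\mathbb R^d}\frac{e^{\theta\cdot y}\,\widehat u^\theta_\lambda(y)}{R(y)}\,g(y)\,dy.\tag{2.3}$$
*For a suitable normalisation of the local time at $\infty$, the drift of its inverse is $p$, and the excursion measure satisfies $\mathbf n(\mathbf e_0\in dx)=\mu(dx)$ on $\mathbb R^d$. The excursions with $\mathbf e_0=\infty$ have mean occupation density $R(y)^{-1}\int_\Theta e^{\theta\cdot y}\nu(d\theta)$.*

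Thus $p$, $\nu$ and $\mu$ describe sojourn, continuous exit and exit by jumps. Taking $\mu=0$ gives the following.

**Corollary 2.6 (Continuous exit).** *Let $\xi$ be escaping. There is an extension that never jumps from $\infty$ into $\mathbb R^d$ if and only if (K) holds and $\int_{V_1}e^{\theta\cdot y}R(y)^{-1}dy<\infty$ for some $\theta\in\Theta$. In (L), exactly one such extension spends zero time at $\infty$.*

### 2.3 Techniques used for the proofs

We work with resolvents throughout. Formulas of the shape (2.1)–(2.2) go back to Reuter [24] for Markov chains and to Rogers [26] in general. One-point extensions under symmetry or duality are constructed in [16, 6].

Fitzsimmons [12] built excursion measures from excessive measures of $\xi$, and [1] does the same, using scaling to identify the excessive measure. Here it is identified by the Riesz decomposition and Deny's theorem, so scaling is not needed. The limit argument of Section 4.1 adapts [18, Theorem 23.13] and [13] to two-sided jumps. Condition (K) is a form of Green-tightness [27], and we obtain it by Khas'minskii's iteration [19]. The spikes in Proposition 2.3 are in the spirit of an example of Kolb and Savov [20].

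### 2.4 Examples and connections with previous results

**Example 2.7 (Monotone speed).** In (L), let $\xi$ drift to $+\infty$ and let $R$ be eventually non-decreasing. If $X$ explodes, dominated convergence gives $\int_0^\infty f(x+\xi_t)\,dt\to0$ as $x\to\infty$, so (K) holds by Lemma 3.2 below. Thus an extension exists if and only if $X$ explodes. If $\varphi(\theta)=\infty$ for all $\theta>0$, none of the extensions is covered by [1], and all leave $\infty$ by jumps.

**Example 2.8 (Scaling invariant extensions).** The extensions in [1, Theorem 2.10] have $p=0$ and mean occupation density $e^{\theta y}/R(y)$. They correspond to $(0,\delta_\theta,0)$ if $\varphi(\theta)=1$, and to $(0,0,e^{\theta x}dx)$ if $\varphi(\theta)<1$. By Corollary 2.6, the first is the only extension with continuous exit and no sojourn, whether or not scaling is assumed. For $R(x)=e^{x/\alpha}$ the criterion is $\theta<1/\alpha$, as in [12, 25].

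**Example 2.9 (Stable processes).** Consider (C). Let $\xi$ be isotropic $\alpha$-stable with $\alpha<d$, so that $\Theta=\{0\}$. By Lemma 3.2, condition (K) reads
$$\sup_x\int_{|y|>r}|x-y|^{\alpha-d}R(y)^{-1}\,dy\to0.$$
For $R(x)=(1+|x|)^\gamma$, extensions exist if and only if $\gamma>\alpha$, and continuous exit is possible if and only if $\gamma>d$.

Now let $d=1$ and $1<\alpha<2$, with jumps in both directions. The Green function of $\xi$ killed at $0$ is at most $C|y|^{\alpha-1}$, so the test $\int|y|^{\alpha-1}R(y)^{-1}dy<\infty$ of [9] implies (K). The Cauchy process falls under Proposition 2.3(2), so the logarithmic test of [9] needs a regularity assumption on $R$.

**Example 2.10 (A continuum of continuous exits).** Let $\xi$ be Brownian motion with drift $b\neq0$ in dimension $d\ge2$, and let $R(x)=e^{\gamma|x|}$ with $\gamma>0$. Then (K) holds and $\Theta$ is the sphere $|\theta-b|=|b|$. Each $\theta\in\Theta$ with $|\theta|<\gamma$ gives a different extension with continuous exit and no sojourn.

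## 3. Time-changed Lévy processes and their resolvents

### 3.1 Preliminaries

Let $Q_t$ be the semigroup of $\xi$ on $\mathbb R^d$ and $U=\int_0^\infty Q_t\,dt$. Let $\tau$ be the first time at which $\xi$ is killed or at distance at least $1$ from its starting point, and put $c_0=\mathrm E_0[1\wedge\tau]>0$. We use the following known results.

**(F1) Renewal theorem** [23]. If $\xi$ is transient or killed and $C$ is compact, then $U(x,C)$ is bounded in $x$. It tends to $0$ as $|x|\to\infty$, unless $d=1$, $q=0$ and $\mathrm E_0|\xi_1|<\infty$.

**(F2) Undershoots** [4, 8]. Let $d=1$ and $q=0$, suppose that $\xi$ does not drift to $+\infty$, and put $T=\inf\{t:\xi_t<0\}$. Under (H1), the $\mathrm P_x$-law of $\xi_T$ converges weakly to a probability measure as $x\to+\infty$. Otherwise $\xi_T\to-\infty$ in probability.

**(F3) Hitting distributions** [21, 22, 23]. Consider a recurrent random walk on $\mathbb R^d$ whose steps are not carried by a proper closed subgroup. Suppose that $d=2$, or that $d=1$ and the variance is infinite. Then the law of its first position in a given closed ball converges weakly as the starting point tends to infinity in norm.

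**(F4) Excessive measures.** Let $\xi$ be transient or killed, and let $m$ be a Radon measure with $mQ_t\le m$ for all $t$. Then
$$m=\mu U+\int_{\{\varphi=1\}}h^\theta\,\nu(d\theta),\qquad h^\theta(dy)=e^{\theta\cdot y}dy,$$
for a unique pair of measures $\mu,\nu$. This is the Riesz decomposition [2, §16], followed by Deny's theorem [7] for the equation $h*U^1=h$.

**(F5) Feller processes** [10, 18]. The law of a conservative Feller process is weakly continuous in its starting point for the Skorokhod topology. A point that is not a trap is left either instantaneously, or by a jump after an exponential time.

For $x\in B_r$ we have $U(x,B_{r+1})\ge c_0$. Together with (F1) in (C), and directly in (L), this shows that an escaping process satisfies
$$\xi_t\to\infty\ \text{ a.s.},\qquad \lim_{x\to\infty}\mathrm P_x(T_r<\infty)=0\ \text{ for every }r.\tag{3.1}$$
In the crossing case we assume by symmetry that the mean is positive. Then (3.1) holds with $+\infty$ in place of $\infty$.

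### 3.2 Explosion and continuity in the initial state

Put $G_0g=U(fg)$. For $\lambda,\beta>0$ the Markov property gives
$$G_\lambda-G_\beta=(\beta-\lambda)G_\lambda G_\beta,\qquad u_\lambda=1-\lambda G_\lambda1,\qquad u_\lambda-u_\beta=(\beta-\lambda)G_\lambda u_\beta,\tag{3.2}$$
$$G_0=G_\lambda+\lambda G_0G_\lambda=G_\lambda+\lambda G_\lambda G_0,\qquad \lambda G_0u_\lambda=\mathrm P_\cdot(\zeta<\infty)-u_\lambda.\tag{3.3}$$
The same identities hold under $\widehat{\mathrm P}^\theta$. By right continuity, $u_\lambda\to0$ and $\lambda G_\lambda g\to g$ pointwise on $\mathbb R^d$ as $\lambda\to\infty$, for $g\in C_b(\mathbb R^d)$.

The function $f$ is bounded away from zero on each $B_r$. Returning and exceptional processes spend infinite time in $B_1$, so for them $\zeta=\infty$ and $u_\lambda=0$ on $\mathbb R^d$.

**Lemma 3.1.** *Assume (K).*

1. *If $\xi$ is escaping or crossing, then $\zeta<\infty$ almost surely, and $u_\lambda(x)\to1$ as $x\to\infty$ (as $x\to+\infty$ in the crossing case).*
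2. *The functions $u_\lambda$ and $G_\lambda g$, for $g\in C_b(\mathbb R^d)$, are continuous on $\mathbb R^d$.*
3. *In (L), $u_\lambda$ and $G_\lambda g$ vanish at $-\infty$ for $g\in C_0(E)$.*

*Proof.* (1) We have $1-u_\lambda(x)\le\mathrm P_x(T_r<\infty)+\lambda M(r)$, so the limit follows from (3.1) and (K). Consequently $\mathrm P_x(\zeta<\infty)\ge\mathrm E_x[u_1(\xi_t)]\to1$ as $t\to\infty$.

(2) In the situation of (1),
$$0\le\mathrm E_x[e^{-\lambda A_t}]-u_\lambda(x)\le\mathrm E_0[1-u_\lambda(x+\xi_t)]\to0$$
as $t\to\infty$, locally uniformly in $x$. The first expectation is continuous in $x$, hence so is $u_\lambda$. In the other cases $u_\lambda=0$. Thus $G_\lambda1$ is always continuous. For continuous $g$ with $0\le g\le1$, Fatou's lemma shows that
$$G_\lambda g(x)=\mathrm E_0\int_0^\infty e^{-\lambda\int_0^tf(x+\xi_s)ds}(fg)(x+\xi_t)\,dt$$
is lower semicontinuous. The same is true of $G_\lambda(1-g)$, and their sum is continuous. So both are continuous.

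(3) It suffices to show that the time $X$ needs to leave $(-\infty,-L]$, or to die, tends to infinity in probability as $x\to-\infty$. For fixed $t$, with probability tending to one, $\xi$ stays below $-L$ until time $t$ or until it is killed. If $q=0$, then $A_t\ge t\inf_{B_0}f$ on this event, and $t$ is arbitrary. If $q>0$, then $f\to\infty$ at $-\infty$, so $A_t\to\infty$ in probability. ∎

**Lemma 3.2.** *For escaping $\xi$ the following are equivalent: (a) condition (K); (b) $u_1(x)\to1$ as $x\to\infty$; (c) $\sup_xU(f\mathbf 1_{V_r})(x)\to0$ as $r\to\infty$. If they hold, then for each $r$ we have $\inf_{V_r}u_1>0$ and*
$$1-u_1\asymp\mathrm P_\cdot(T_r<\infty)+U(f\mathbf 1_{V_r})\quad\text{on }\mathbb R^d.\tag{3.4}$$

*Proof.* Clearly (c) implies (a), and (a) implies (b) by Lemma 3.1. Assume (b), and given $\varepsilon>0$ choose $r$ such that $\mathrm P_x(\zeta>\varepsilon)\le1/2$ on the closure of $V_r$. Let $I_t=\int_0^t(f\mathbf 1_{V_r})(\xi_s)ds$. When $I$ first exceeds $k\varepsilon$, the process lies in that closure. The strong Markov property gives $\mathrm P_x(I_\infty>k\varepsilon)\le2^{-k}$. Hence $\mathrm E_xI_\infty\le2\varepsilon$ for all $x$, which proves (c).

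The function $u_1$ is positive and continuous and tends to $1$ at $\infty$, so $\inf_{V_r}u_1>0$. The upper bound in (3.4) follows from $1-e^{-\zeta}\le\mathbf 1_{\{T_r<\infty\}}+I_\infty$. For the lower bound, (3.3) gives
$$1-u_1=U(fu_1)\ge U(f\mathbf 1_{V_r})\inf_{V_r}u_1.$$
Moreover $1-u_1\ge\mathrm P_\cdot(T_r<\infty)\inf_{B_r}(1-u_1)$. The last infimum is positive because $\zeta\ge\tau\inf_{B_{r+1}}f$ from any point of $B_r$. ∎

### 3.3 From resolvents to extensions

By the strong Markov property at $\sigma$, the resolvent of every extension satisfies (2.1). For the converse, call finite measures $(n_\lambda)_{\lambda>0}$ on $\mathbb R^d$ an *entrance family* if
$$n_\lambda-n_\beta=(\beta-\lambda)\,n_\lambda G_\beta\qquad(\lambda,\beta>0).\tag{3.5}$$
Comparing total masses and using (3.2), we get
$$(\beta-\lambda)\,n_\lambda(u_\beta)=\beta n_\beta(1)-\lambda n_\lambda(1).\tag{3.6}$$
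In particular $\lambda n_\lambda(1)$ is non-decreasing in $\lambda$.

**Lemma 3.3.** *Assume (K). Let $p\ge0$, let $(n_\lambda)$ be a non-zero entrance family, and define $\overline G_\lambda$ by (2.1)–(2.2). Suppose that $\overline G_\lambda g$ is continuous at $\infty$ for all $g\in C_0(E)$, and that*
$$\lim_{\lambda\to\infty}\frac{\lambda n_\lambda(B_r)}{\lambda(p+n_\lambda(1))}=0\quad\text{for every }r.\tag{3.7}$$
*Then $(\overline G_\lambda)$ is the resolvent of an extension.*

*Proof.* Put $N_\lambda=p\delta_\infty+n_\lambda$ and $D_\lambda=\lambda N_\lambda(1)$. By (3.6), $(\beta-\lambda)N_\lambda(u_\beta)=D_\beta-D_\lambda$. Therefore
$$(\beta-\lambda)N_\lambda\overline G_\beta=n_\lambda-n_\beta+(D_\beta-D_\lambda)\frac{N_\beta}{D_\beta}=D_\lambda\Big(\frac{N_\lambda}{D_\lambda}-\frac{N_\beta}{D_\beta}\Big).$$
This is the resolvent equation at $\infty$. At points of $\mathbb R^d$ it then follows from (2.1) and (3.2).

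We have $\lambda\overline G_\lambda1=1$, and $\overline G_\lambda$ preserves $C_0(E)$ by Lemma 3.1 and the continuity assumption. Also $\lambda\overline G_\lambda g\to g$ pointwise on $E$, where (3.7) is used at $\infty$. Bounded pointwise convergence is weak convergence in $C_0(E)$, so the resolvent has dense range. The Hille–Yosida theorem gives a conservative Feller process. The point $\infty$ is not a trap because $n_\lambda\ne0$.

Let $Y$ follow $X$ until $\zeta$, and afterwards an independent copy of the Feller process started at $\infty$. The Markov property of the two pieces and (2.1) give
$$\mathrm E_x\Big[\int_0^\infty e^{-\lambda s}g(Y_{t+s})\,ds\ \Big|\ Y_v,\ v\le t\Big]=\overline G_\lambda g(Y_t).$$
Inverting the Laplace transform shows that $Y$ is a version of the Feller process. Its first visit to $\infty$ occurs at $\zeta$, so it is an extension. ∎

### 3.4 Integral tests

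*Proof of Proposition 2.3.* (1) Let $T$ be the first passage time below $0$, and let $U_\pm$ be the renewal measures of the two ladder height processes. By [3, Theorem VI.20], there is $a>0$ such that for $x\ge0$ and $g\ge0$,
$$\mathrm E_x\int_0^Tg(\xi_t)\,dt=a\int_{[0,x]}U_-(dz)\int_{[0,\infty)}U_+(dy)\,g(x-z+y).\tag{3.8}$$
(For a compound Poisson process this is the random walk identity, with one ladder process taken in the weak sense.) The measure $U_-$ is uniformly bounded on intervals of length $3$. So under (H1), the mean time spent in $[k-1,k+2]$ before $T$ is at most $Cw(k+2)$, uniformly in $x$. If $\xi$ drifts to $+\infty$, the same bound follows from (F1).

Let $J_k=[k,k+1]$ for $k\ge2$, and put $\kappa_k=\sup_x\mathrm E_x\int_0^1(f\mathbf 1_{J_k})(\xi_t)dt$. Cover the visits to $J_k$ before $T$ by successive time windows of length one, each starting at a visit. In conditional mean, each window contributes at most $\kappa_k$ to $\int f\mathbf 1_{J_k}(\xi_t)dt$. It contributes at least $c_0$ to the time spent in $[k-1,k+2]$ before $T$. Hence, for integers $r\ge2$,
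$$M(r)\le C\sum_{k\ge r}w(k+2)\,\kappa_k.$$
If $U^1$ has a bounded density, then $\kappa_k\le C\int_{J_k}f$. If $R$ is eventually non-decreasing, then $\kappa_k\le\int_{J_{k-1}}f$ for large $k$. Since $w$ is non-decreasing and subadditive, $\int^\infty wf<\infty$ implies (K) in both cases.

Conversely, assume (H1) and $M(r)<\infty$. Put $b=r+1$ and $F(x)=\int U_+(dy)f(x+y)$. Apply (3.8) at level $b$ and average over $x\in[b,b+L]$ to get
$$M(r)\ge\frac aL\int_b^{b+L}F(x)\,U_-([0,b+L-x])\,dx.$$
Let $L\to\infty$. Fatou's lemma and the elementary renewal theorem show that $\int_b^\infty F=\int_b^\infty v_+(y-b)f(y)dy$ is finite.

(2) Let $U_0(dy)=\mathrm E_0\int_0^{1\wedge\tau}\mathbf 1_{\{\xi_t\in dy\}}dt$. If $U_0(dy)\le C\,dy$, repeated use of the strong Markov property at $1\wedge\tau$ would give
$$U^1(dy)\le C\sum_{j\ge0}\big(\mathrm E_0e^{-(1\wedge\tau)}\big)^j\,dy,$$
contrary to the assumption. So there are smooth $\phi_k\ge0$, supported in $\{|y|<2\}$, with $U_0(\phi_k)\ge1$ and with $\int\phi_k$ as small as we please.

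Let $x_k=(4k,0,\dots,0)$. Take a smooth $f_0>0$ that satisfies the standing assumptions and $\int_{V_1}Wf_0<\infty$, and set $f=f_0+\sum_{k\ge1}\phi_k(\cdot-x_k)$. If the integrals $\int\phi_k$ decrease fast enough, then $\int_{V_1}Wf<\infty$. But $\mathrm E_{x_k}A_{T_r}\ge1$ for large $k$, so $M(r)\ge1$ for all $r$. There is no extension, by the necessity part of Theorem 2.2 proved in Section 4.2. ∎

## 4. Coming down from infinity

### 4.1 Sufficient conditions

In this subsection $\xi$ is returning or crossing. We write $x\rightsquigarrow\infty$ for $x\to\infty$ in the returning case, and for $x\to-\infty$ in the crossing case.

**Lemma 4.1.**

1. *For all $r\ge1$ and $\varepsilon>0$ there is a finite, possibly randomised, stopping time $S$ such that $\sup_x\mathrm E_x[1\wedge A_S]\le M(r)+\varepsilon$, and the $\mathrm P_x$-law of $\xi_S$ converges weakly on $\mathbb R^d$ as $x\rightsquigarrow\infty$.*
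2. *For every $r$,*
$$\lim_{s\to\infty}\limsup_{x\rightsquigarrow\infty}\mathrm P_x\big(T_s=\infty\text{ or }\xi_{T_s}\in B_r\big)=0.$$

*Proof.* In (L), let $S$ be the first passage time below $r+1$. In the crossing case, let it be the first passage time above $-r-1$. Then $S\le T_r$, and (1) follows from (F2), applied to $\xi$ or $-\xi$. The event in (2) requires an undershoot of $s$, respectively an overshoot of $-s$, of size at least $s-r$. So (2) also follows from (F2).

It remains to treat recurrent $\xi$ in (C). Sample $\xi$ at the epochs of an independent Poisson process of rate $N$. The resulting random walk satisfies the hypotheses of (F3). Let $S_s$ be the first epoch at which $\xi\in B_s$, and let $\mathrm e$ be an independent exponential variable of rate $N$. Considering the first epoch after $T_r$, we obtain
$$\mathrm E_x[1\wedge A_{S_{r+1}}]\le M(r)+\mathrm P_0(\mathrm e\ge\tau)+N^{-1}\max_{B_{r+1}}f.$$
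So $S=S_{r+1}$ satisfies (1) when $N$ is large.

For (2), fix $N$ with $\mathrm P_0(\mathrm e<\tau)\ge1/2$. For $s\ge r+1$ we then have
$$\mathrm P_x(\xi_{T_s}\in B_r)\le2\,\mathrm P_x(\xi_{S_s}\in B_{r+1}).$$
Let $\phi\in C_c(\mathbb R^d)$ be non-negative. Among balls containing the support of $\phi$, the value of $\phi$ at the first position of the walk in the ball can only decrease as the ball grows. By (F3), the limit
$$c(\phi)=\lim_{s\to\infty}\lim_{x\to\infty}\mathrm E_x[\phi(\xi_{S_s})]$$
therefore exists. It is additive in $\phi$ and at most $\|\phi\|_\infty$. It is also translation invariant, because $B_{s-|z|}\subset B_s+z\subset B_{s+|z|}$. Summing $k$ translates with disjoint supports gives $kc(\phi)\le\|\phi\|_\infty$ for every $k$. Thus $c(\phi)=0$, and (2) follows. ∎

*Proof of Theorem 2.2, sufficiency and uniqueness in cases (1) and (2).* Assume (K). For $g\in C_b(\mathbb R^d)$ and $S$ as in Lemma 4.1, the strong Markov property gives
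$$\big|G_\lambda g(x)-\mathrm E_x[G_\lambda g(\xi_S)]\big|\le C_\lambda\|g\|_\infty\,(M(r)+\varepsilon).$$
By Lemma 3.1, the expectation converges as $x\rightsquigarrow\infty$ to $\rho G_\lambda g$, where $\rho$ is the limit law of $\xi_S$. The error can be made arbitrarily small. Hence
$$n_\lambda(g):=\lim_{x\rightsquigarrow\infty}G_\lambda g(x)$$
exists. As a norm limit of the measures $\rho G_\lambda$, it is a finite measure on $\mathbb R^d$. Passing to the limit in (3.2) gives (3.5). Since $G_\lambda1(x)\ge\mathrm E_x[G_\lambda1(\xi_S)]$, we have $n_\lambda(1)\ge\rho G_\lambda1>0$.

Define $\overline G_\lambda$ by (2.1)–(2.2) with $p=0$. As $x\rightsquigarrow\infty$,
$$\overline G_\lambda g(x)\to n_\lambda(g)+\big(1-\lambda n_\lambda(1)\big)\overline G_\lambda g(\infty)=\overline G_\lambda g(\infty).\tag{4.1}$$
In the crossing case the limit as $x\to+\infty$ is the same, because $u_\lambda(x)\to1$ and $|G_\lambda g|\le\|g\|_\infty(1-u_\lambda)/\lambda$.

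To check (3.7), let $s>r+1$ and $c_s=\inf_{B_{s+1}}f$. If $\xi_{T_s}\notin B_{r+1}$, the process must move by at least $1$ after $T_s$ before it reaches $B_r$. Hence
$$\lambda G_\lambda\mathbf 1_{B_r}(x)\le\mathrm P_x(\xi_{T_s}\in B_{r+1})+\mathrm E_0[e^{-\lambda c_s\tau}].$$
Let $x\rightsquigarrow\infty$, then $\lambda\to\infty$, then $s\to\infty$. Lemma 4.1(2) gives $\lambda n_\lambda(B_{r-1})\to0$. Since $\lambda n_\lambda(1)$ is positive and non-decreasing, (3.7) holds, and Lemma 3.3 provides an extension.

Every extension satisfies (2.1) and has a resolvent continuous at $\infty$. It therefore satisfies (4.1), which determines $\overline G_\lambda g(\infty)$. This proves uniqueness.

In the returning case the extension spends zero time at $\infty$ and cannot reach it from $\mathbb R^d$, so $\infty$ is an entrance boundary. In the crossing case it is recurrent by Lemma 3.1(1). ∎

### 4.2 Necessary conditions

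*Proof of Theorem 2.2, necessity.* Let $\overline X$ be an extension. Since $\infty$ is not a trap, there is a non-negative $g\in C_c(\mathbb R^d)$ with $\overline G_1g(\infty)>0$.

For $C\subset E$ open and $F\subset E$ closed, let $O(C,F)$ be the set of paths $\omega$ for which there is a time $t$ such that $\omega_t\in C$ and the closure of $\omega([0,t))$ is disjoint from $F$. This set is open in the Skorokhod topology. By (F5),
$$\overline{\mathbb P}_\infty(O(C,F))\le\liminf_{x\to\infty}\overline{\mathbb P}_x(O(C,F)).\tag{4.2}$$

*Escaping processes.* By (3.1), $G_1g(x)\to0$ as $x\to\infty$. Formula (2.1) and continuity at $\infty$ then force $u_1(x)\to1$. Lemma 3.2 gives (K).

*Exceptional processes in (L).* Here $\overline G_1g=G_1g$ on $\mathbb R$, and this function vanishes at $-\infty$. Let $S$ be the first passage time below a level lying above the support of $g$. By (F2),
$$G_1g(x)\le\mathrm E_x[G_1g(\xi_S)]\to0\qquad\text{as }x\to\infty.$$
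This contradicts $\overline G_1g(\infty)>0$.

*Exceptional processes in (C).* For $s>2$ put
$$O_+=O\big((-1,s+1),[-s+1,-1]\big),\qquad O_-=O\big((-s-1,1),[1,s-1]\big).$$
Under $\overline{\mathbb P}_\infty$ the process reaches $[-s,s]$ almost surely, by recurrence of $\xi$. Taking for $t$ the first such time shows that $\overline{\mathbb P}_\infty(O_+\cup O_-)=1$.

A path started far to the left can belong to $O_+$ only if its overshoot of the level $-s+1$ exceeds $s-2$. Both $\xi$ and $-\xi$ satisfy (H1). So (F2) and (4.2), with $x\to-\infty$, give $\overline{\mathbb P}_\infty(O_+)\to0$ as $s\to\infty$. By symmetry the same holds for $O_-$, a contradiction.

*Returning and crossing processes.* Suppose that $\overline X$ leaves $\infty$ by a jump after an exponential time. For some $r$ this jump lands in the interior $B_r^\circ$ with probability $\delta>0$. By (4.2), for every $s>r$,
$$\delta\le\overline{\mathbb P}_\infty(O(B_r^\circ,B_s))\le\liminf_{x\rightsquigarrow\infty}\mathrm P_x\big(T_s=\infty\text{ or }\xi_{T_s}\in B_r\big).$$
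This contradicts Lemma 4.1(2). So $\infty$ is left instantaneously.

Given $\varepsilon>0$, choose $r$ such that $\overline X$ visits $B_r^\circ$ before time $\varepsilon$ with $\overline{\mathbb P}_\infty$-probability greater than $1/2$. This event is open, so by (F5) the same bound holds from every $x\in V_s$, for some $s>r$. The time $A_{T_s}$ is the first at which $X$ enters $B_s$ or explodes. Hence $\mathrm P_x(A_{T_s}>\varepsilon)\le1/2$ for all $x$. The Markov property gives $\mathrm P_x(A_{T_s}>k\varepsilon)\le2^{-k}$, so $M(s)\le2\varepsilon$. This proves (K). ∎

## 5. Recurrent extensions

From now on $\xi$ is escaping and (K) holds. By Lemma 3.1 every extension is recurrent. The triples $(p,0,\delta_0)$ with $p>0$ are admissible, so Theorem 2.5 will also prove case (3) of Theorem 2.2.

### 5.1 Entrance families from Cramér roots

For $\varphi(\theta)=1$ put $n^\theta_\lambda=\widehat u^\theta_\lambda f\,h^\theta$.

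**Lemma 5.1.**

1. *The Radon measures $n^\theta_\lambda$ satisfy (3.5), and $fh^\theta=n^\theta_\lambda+\lambda(fh^\theta)G_\lambda$.*
2. *If $\theta\in\Theta$ and $\int_{V_1}f\,dh^\theta<\infty$, then $h^\theta=R\,n^\theta_\lambda+\lambda n^\theta_\lambda U$, and $n^\theta_\lambda\uparrow fh^\theta$ as $\lambda\downarrow0$.*
3. *In (L), if $\theta\le0$ then $n^\theta_\lambda=0$.*

*Proof.* Under Lebesgue measure, reversing a Lévy path on $[0,t]$ gives a path of the dual process [3, §II.1], and leaves $A_t$ unchanged. Insert the Esscher density and integrate over $t$. For $\lambda\ge0$ and $g,k\ge0$ this gives
$$\int k\,(G_\lambda g)\,f\,dh^\theta=\int g\,(\widehat G^\theta_\lambda k)\,f\,dh^\theta.\tag{5.1}$$
Part (1) follows by taking $k=\widehat u^\theta_\beta$ and $k=1$, and using (3.2) under $\widehat{\mathrm P}^\theta$.

If $\theta\ne0$, then $e^{-\theta\cdot\xi_t}$ is a non-negative supermartingale under $\widehat{\mathrm P}^\theta$. The non-zero Lévy process $\theta\cdot\xi$ is therefore bounded below, and so drifts to $+\infty$. If $\theta=0$, then $q=0$ and $\widehat{\mathrm P}^0$ is the law of $-\xi$. It follows that the tilted dual tends to $\infty$ in $E$ when $\theta\in\Theta$. In (L) it drifts to $-\infty$ when $\theta\le0$, so that $\zeta=\infty$. This proves (3).

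For (2), let $\phi\in C_c(\mathbb R^d)$ be non-negative. By (5.1) with $\lambda=0$ and by (F1),
$$\int\phi\;\widehat G_0^\theta\mathbf 1_{V_1}\,dh^\theta=\int_{V_1}f\,U\phi\,dh^\theta<\infty.$$
The tilted dual eventually leaves $B_1$, so $\widehat{\mathrm P}^\theta_y(\zeta<\infty)=1$ for almost every $y$. This gives the limit as $\lambda\downarrow0$. Finally, (5.1) with $G_0$ and $k=\widehat u^\theta_\lambda$, together with (3.3), gives $\lambda n^\theta_\lambda U=(1-\widehat u^\theta_\lambda)h^\theta$. ∎

**Lemma 5.2.** *Let $\nu\ne0$ satisfy (A1), and put $n^\nu_\lambda=\int n^\theta_\lambda\,\nu(d\theta)$. Then $(n^\nu_\lambda)$ is an entrance family. As $\lambda\to\infty$,*
$$\lambda n^\nu_\lambda(B_r)\to0\ \text{ for every }r,\qquad \lambda n^\nu_\lambda(1)\to\infty.$$

*Proof.* Let $h=\int h^\theta\nu(d\theta)$, so that $hQ_t=h$. We have $h(B_r)<\infty$ for all $r$. In (L) this holds because $\theta>0$. In (C) the density of $h$ is convex and finite almost everywhere on $V_1$, hence finite and continuous everywhere.

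By Lemma 5.1(2), $m_\lambda:=\lambda n^\nu_\lambda U$ increases to $h$ as $\lambda\to\infty$. Since $\int_0^1Q_t(x,B_{r+1})dt\ge c_0$ for $x\in B_r$,
$$c_0\,\lambda n^\nu_\lambda(B_r)\le m_\lambda(B_{r+1})-m_\lambda Q_1(B_{r+1}).$$
The right side is finite. By monotone convergence it tends to $h(B_{r+1})-hQ_1(B_{r+1})=0$. This proves the first limit. With (A1), it also shows that $n^\nu_\lambda$ is finite.

Take a non-negative $\phi\in C_c(\mathbb R^d)$ with $h(\phi)>0$. Then $\lambda n^\nu_\lambda(U\phi)\to h(\phi)$, and $U\phi$ is bounded. The first limit therefore gives, for every $r$,
$$\liminf_{\lambda\to\infty}\lambda n^\nu_\lambda(1)\cdot\sup_{V_r}U\phi\ge h(\phi).$$
By (3.1) the supremum tends to $0$ as $r\to\infty$. This proves the second limit. ∎

### 5.2 Sufficient conditions

*Proof of Theorem 2.5, construction and injectivity.* Let $(p,\nu,\mu)$ be admissible. Formula (2.3) reads $n_\lambda=\mu G_\lambda+n^\nu_\lambda$. By (3.4), condition (A2) is equivalent to $\mu(1-u_1)<\infty$. Since $1-u_\lambda\le(1\vee\lambda)(1-u_1)$, the measures $\mu G_\lambda$ are finite. So $(n_\lambda)$ is an entrance family, and it is non-zero by (A3).

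Continuity of $\overline G_\lambda g$ at $\infty$ follows from $u_\lambda(x)\to1$. By (3.4),
$$\lambda\mu G_\lambda(B_r)\le\int\mathrm P_x(T_r<\infty)\,\mu(dx)<\infty.\tag{5.2}$$
With Lemma 5.2, this shows that the numerator in (3.7) stays bounded. The denominator is
$$\lambda p+\mu(1-u_\lambda)+\lambda n^\nu_\lambda(1),$$
and it tends to infinity by (A3) and Lemma 5.2. Lemma 3.3 now gives the extension.

The extension determines $(p,n_1)$ up to a positive factor, through (2.2). By (3.3) and Lemma 5.1(2),
$$R\,n_1+n_1U=\mu U+\int h^\theta\,\nu(d\theta).$$
The left side is a Radon measure by (F1). The uniqueness in (F4) shows that $(p,\nu,\mu)$ is determined up to the same factor. ∎

### 5.3 Necessary conditions

*Proof of Theorem 2.5, surjectivity.* Let $\overline G_\lambda$ be the resolvent of an extension.

*Step 1: an entrance family.* Write the probability measure $N=\overline G_1(\infty,\cdot)$ as $p\delta_\infty+n_1$, with $n_1$ carried by $\mathbb R^d$. Since $\infty$ is not a trap, $n_1\ne0$. The resolvent equation and (2.1) give
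$$\big(1+(\lambda-1)N(u_\lambda)\big)\,\overline G_\lambda(\infty,\cdot)=p\delta_\infty+n_\lambda,\qquad n_\lambda:=n_1-(\lambda-1)n_1G_\lambda.$$
The factor on the left is at least $1\wedge\lambda$, so $n_\lambda$ is a non-negative measure. Comparing total masses gives (2.2), and (3.2) gives (3.5). Moreover, as $\lambda\to\infty$,
$$n_\lambda(1)=n_1(1)-(1-\lambda^{-1})\,n_1(1-u_\lambda)\to0.$$

*Step 2: an excessive measure.* As $\lambda\downarrow0$, the measures $n_\lambda$ increase to a limit $\pi$. Letting one parameter in (3.5) tend to zero, and then the other, gives
$$\pi=n_\lambda+\lambda n_\lambda G_0=n_\lambda+\lambda\pi G_\lambda.\tag{5.3}$$
Thus $m:=R\pi=Rn_\lambda+\lambda n_\lambda U$ is a Radon measure, by (F1). By Step 1 it is the increasing limit of the potentials $\lambda n_\lambda U$ as $\lambda\to\infty$. Hence $mQ_t\le m$, and (F4) gives
$$\pi=\mu G_0+\int_{\{\varphi=1\}}fh^\theta\,\nu(d\theta).$$
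Insert this into $n_\lambda=\pi-\lambda\pi G_\lambda$. By (3.3) and Lemma 5.1(1),
$$n_\lambda=\mu G_\lambda+\int_{\{\varphi=1\}}n^\theta_\lambda\,\nu(d\theta).$$
Let $\lambda\downarrow0$ and compare the last two displays. Lemma 5.1(3) shows that in (L) the measure $\nu$ does not charge $(-\infty,0]$. So $\nu$ is carried by $\Theta$, and (2.3) holds.

*Step 3: admissibility.* By (3.6), $(1-\lambda)n_\lambda(u_1)\le n_1(1)$ for $\lambda<1$. Hence $\pi(u_1)<\infty$. Since $\inf_{V_1}u_1>0$, we get $\pi(V_1)<\infty$, which implies (A1). Next,
$$\mu(1-u_1)=\mu G_1(1)\le n_1(1)<\infty,$$
so (A2) follows from (3.4).

Suppose that (A3) fails. As $n_1\ne0$, this means that $p=0$, $\nu=0$ and $0<\mu(1)<\infty$. For $\phi\in C_c(\mathbb R^d)$ we then have
$$\lambda\overline G_\lambda\phi(\infty)=\frac{\mu(\lambda G_\lambda\phi)}{\mu(1-u_\lambda)}\to\frac{\mu(\phi)}{\mu(1)}\qquad(\lambda\to\infty).$$
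The Feller property requires this limit to be $\phi(\infty)=0$ for every $\phi$. This is a contradiction. ∎

### 5.4 The excursion measure

*End of the proof of Theorem 2.5.* Since $u_1(x)\to1$ as $x\to\infty$ and paths are right continuous, $\infty$ is regular for itself. Itô's theory [5, 26] provides the drift $p'$ of the inverse local time and an excursion measure $\mathbf n$, which is Markovian with the transitions of $X$. Formula (2.2) holds with $p'$ and
$$n'_\lambda(g)=\mathbf n\Big(\int_0^\zeta e^{-\lambda t}g(\mathbf e_t)\,dt\Big)$$
in place of $p$ and $n_\lambda(g)$. Normalise the local time so that $p'+n_1'(1)=p+n_1(1)$. Then $p'=p$ and $n'_1=n_1$. Both families satisfy (3.5), so $n'_\lambda=n_\lambda$ for all $\lambda$.

Let $\phi\in C_c(\mathbb R^d)$. The excursions that visit the support of $\phi$ have finite $\mathbf n$-measure, because paths are càdlàg. Dominated convergence gives $\lambda n_\lambda(\phi)\to\mathbf n(\phi(\mathbf e_0))$ as $\lambda\to\infty$. On the other hand, $\lambda n_\lambda(\phi)\to\mu(\phi)$ by Lemma 5.2 and the domination in (5.2). Thus $\mathbf n(\mathbf e_0\in dx)=\mu(dx)$ on $\mathbb R^d$.

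By the Markov property, the excursions that start in $\mathbb R^d$ contribute $\mu G_\lambda$ to $n_\lambda$. Those with $\mathbf e_0=\infty$ therefore contribute $n^\nu_\lambda$. Letting $\lambda\downarrow0$ and applying Lemma 5.1(2) gives their mean occupation measure. ∎
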